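\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\on}{\ \mathrm{on}\ }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The $K$-theoretic reciprocity law from one commutative square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Musicantov and Yom Din attach a map of spectra $K(F_X)\to\Sigma^nK(k)$ to each full flag in an $n$-dimensional variety $X$, and prove that the maps attached to the refinements of a partial flag add up to zero. We give a simpler proof of their theorem, in its full generality. The law along a proper curve and the laws around a point all come from one commutative square, which factors the symbol of the partial flag through the zero spectrum.
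\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A non-zero rational function on a complete smooth curve has as many zeros as poles. This is the first example of a reciprocity law: an invariant is attached to each point, and the total is trivial. The Weil reciprocity law and the residue theorem have the same form. On a surface, Parshin's invariants are attached to a curve together with a point on it, and there are two kinds of law. One can fix a complete curve and vary the point, or fix the point and vary the curve.

Musicantov and Yom Din \cite{MY} derive such laws from a single statement about spectra. Let $X$ be an irreducible $n$-dimensional variety over a field $k$, with function field $F_X$. For a full flag $\cF$ of irreducible closed subvarieties $X=X^0\supset\dots\supset X^n$, they define a symbol map $\mu_\cF:K(F_X)\to\Sigma^nK(k)$. For varieties, their main result reads as follows; the general form is theorem \ref{main}.

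\begin{theorem*}
Fix $0<d\le n$, and fix all members of a flag except the one of codimension $d$. If $d=n$, suppose that $X^{n-1}$ is proper over $k$. Then $\sum_\cF\mu_\cF=0$, where $\cF$ runs over the ways of supplying the missing member.
\end{theorem*}

The idea of our proof is as follows. Put $Y=X^{d-1}$, and let $Y'$ be $Y$ without its generic point. The sum of the symbols passes through the quotient $K(X\on Y)/K(X\on Y')$. The arrows that come after this quotient still make sense when $Y'$ is enlarged to $Y$, and the enlargement turns the quotient into zero.

\subsection{Relation to earlier work}

The proof in \cite[\S3.2]{MY} uses two separate arguments. For $d<n$, a projection is removed from the middle of the formula for the symbol, and one then uses that the codimension filtration gives rise to a complex. For $d=n$, the case of a curve is treated first, and the general case is handled through a second filtration, with supports in $X^{n-1}$.

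We replace all of this by a naturality statement (lemma \ref{lem}) and one square, valid for every $d$. No projection has to be removed, the identity $d^2=0$ is not needed, and there is no preliminary case of curves. The value of $d$ matters only in naming one arrow. The original proof is already short, and we use the same two inputs from $K$-theory, so the gain is in the structure of the argument.

The symbols and the theorem are from \cite{MY}. So is the treatment of infinite sums, which builds on Clausen \cite{Cl}. For $d=n$, our square restates the argument of \cite{MY} that pushforward extends over a proper curve; our point is that the same square settles $d<n$ as well. The principle that a localization sequence forces a sum of residues to vanish is classical; see \cite{Xu} for a recent account. Braunling, Groechenig and Wolfson \cite[\S6]{BGW} prove closely related laws for higher Contou-Carr\`ere symbols, using boundary maps attached to localizing subcategories. We take the use of general specialization-closed supports from Balmer \cite{Ba}.

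\subsection{Organization}

Section \ref{sec:statements} states the theorem. Section \ref{sec:proof} recalls the construction of the symbols (subsection \ref{sub:construction}) and proves the theorem (subsection \ref{sub:proof}). Appendix \ref{app:sums} explains the infinite sum. Appendix \ref{app:facts} verifies the two standard facts on which the construction rests. No result of \cite{MY} is used in the proof. Section numbers of \cite{MY}, and comparisons with it, refer to the arXiv version.

\subsection{Notations}

We write $K$ for non-connective $K$-theory \cite{TT}. It is a functor on small stable $\infty$-categories which preserves finite products and filtered colimits \cite{BGT}. Cofibers and colimits of spectra are homotopical, and equality of maps means equality in the homotopy category. Suspensions of maps are not indicated.

For points of a scheme $X$, we write $q<p$ if $q\in\overline{\{p\}}$ and $q\ne p$. In that case $q$ has larger codimension than $p$. The sets of points of codimension $i$ and of codimension at least $i$ are $|X|^i$ and $|X|^{\ge i}$. We put $X_p=\Spec\cO_{X,p}$.

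\section{Statements}\label{sec:statements}

\subsection{The abstract reciprocity law}

Fix a morphism $f:X\to B$, where $B$ is a Noetherian scheme of dimension $0$ and $X$ is an irreducible Noetherian scheme of finite dimension $n$. Assume that $\Spec k(p)\to B$ is finite for all $p\in|X|^n$. Let $\gamma$ be the generic point of $X$, and let $F=\cO_{X,\gamma}$.

As in \cite[\S3.1]{MY}, the spectrum $K(B)$ is formed from bounded complexes with coherent cohomology. If $f$ is flat, it may instead be formed from perfect complexes. Everything below holds for both choices.

A \emph{collection} $C$ consists of subsets $C^i\subset|X|^i$ for $0\le i\le n$, with $C^0=\{\gamma\}$. It has a symbol map
$$\mu_C:K(F)\to\Sigma^nK(B),$$
defined in \eqref{symbol} below. A \emph{full flag} $\cF$ is a chain $x_n<\dots<x_0=\gamma$ with $x_i\in|X|^i$. Its symbol $\mu_\cF$ is that of the collection $C^i=\{x_i\}$.

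A \emph{partial flag} $\cG$ is a chain of the same kind, with no term at one level $0<d\le n$. Put
$$P=\{p\in|X|^d \ :\ x_{d+1}<p<x_{d-1}\},$$
where the condition involving $x_{d+1}$ is dropped if $d=n$. The symbol $\mu_\cG$ is that of the collection with $C^d=P$ and $C^i=\{x_i\}$ for $i\ne d$. The full flags refining $\cG$ are the flags $\cF_p$ obtained by inserting a point $p\in P$.

\begin{theorem}[{\cite[Theorem 2.1]{MY}}]\label{main}
Let $\cG$ be a partial flag whose missing level is $d$.
\begin{enumerate}
\item If $d<n$, or if $d=n$ and $\overline{\{x_{n-1}\}}$ is proper over $B$, then $\mu_\cG=0$.
\item In all cases $\mu_\cG=\sum_{p\in P}\mu_{\cF_p}$, in the sense of appendix \ref{app:sums}.
\end{enumerate}
\end{theorem}

\subsection{Concrete reciprocity laws}

On homotopy groups, theorem \ref{main} says that for each $a\in K_m(F)$ the elements $\mu_{\cF_p}(a)\in K_{m-n}(B)$ are almost all zero and, under the hypothesis of (1), have sum zero. Our symbols are those of \cite{MY}. Hence the local calculations in \cite[\S4]{MY}, which turn this statement into the degree formula, the residue theorem and the laws of Weil and Parshin, apply without change.

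\section{The symbol maps and the proof of the reciprocity law}\label{sec:proof}

\subsection{Construction of $\mu_C$}\label{sub:construction}

Call a subset $Z\subset X$ a \emph{support} if it is stable under specialization. Deleting any set of maximal points from a support leaves a support. Let $K_Z$ be the $K$-theory of perfect complexes on $X$ that are acyclic outside $Z$. For supports $Z\supset Z'$, let $K_{Z/Z'}$ be the cofiber of $K_{Z'}\to K_Z$. A triple of supports $Z\supset Z'\supset Z''$ has a \emph{boundary}
$$\partial:\ K_{Z/Z'}\longrightarrow\Sigma K_{Z'}\longrightarrow\Sigma K_{Z'/Z''}.$$
Since cofibers are functorial, $\partial$ is natural for termwise inclusions of triples.

For $A\subset|X|^i$, put $Q(A)=\bigvee_{p\in A}K(X_p\on p)$. For two subsets of $|X|^i$, let $c:Q(A_1)\to Q(A_2)$ be the map which is the identity on the common summands and zero on the others.

The construction rests on two standard facts, which are verified in appendix \ref{app:facts}.

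\begin{fact}\label{stalks}
Let $Z\supset Z'$ be supports with $A=Z\setminus Z'\subset|X|^i$. Then taking stalks gives an equivalence $K_{Z/Z'}\simeq Q(A)$. An inclusion of two such pairs induces the map $c$.
\end{fact}

\begin{fact}\label{push}
Let $Z$ be a subset of $|X|^n$, or a closed subset of $X$ which is proper over $B$. Then $Rf_*$ induces a map $I_Z:K_Z\to K(B)$, compatibly with inclusions of such sets. For $Z\subset|X|^n$, it is given on the summands of $K_Z\simeq Q(Z)$ by pushforward along $X_p\to B$.
\end{fact}

Let $\Psi^i:Q(|X|^i)\to\Sigma Q(|X|^{i+1})$ be the boundary of the \emph{standard triple} $|X|^{\ge i}\supset|X|^{\ge i+1}\supset|X|^{\ge i+2}$. For $A\subset|X|^i$ and $A'\subset|X|^{i+1}$, its corresponding block is
$$\Psi_{A,A'}=c\circ\Psi^i\circ c:\ Q(A)\to\Sigma Q(A').$$
Noting that $Q(C^0)=K(F)$, define
\begin{equation}\label{symbol}
\mu_C=I_{C^n}\circ\Psi_{C^{n-1},C^n}\circ\dots\circ\Psi_{C^0,C^1}.
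\end{equation}
This is the formula of \cite[\S3.1]{MY}, with each projector $sel_{C^i}$ written out as $Q(|X|^i)\to Q(C^i)\to Q(|X|^i)$.

\subsection{Proof of the reciprocity law}\label{sub:proof}

We first observe that a block can be computed from any triple with the right differences.

\begin{lemma}\label{lem}
Let $Z\supset Z'\supset Z''$ be supports with $A=Z\setminus Z'\subset|X|^i$ and $A'=Z'\setminus Z''\subset|X|^{i+1}$. Then the boundary of this triple is $\Psi_{A,A'}$.
\end{lemma}

\begin{proof}
Intersect the standard triple with $W=\bigcup_{p\in A}\overline{\{p\}}$. The resulting triple has a boundary $\partial_0:Q(A)\to\Sigma Q(W\cap|X|^{i+1})$. It is contained termwise both in the given triple and in the standard one. By naturality, the given boundary and $\Psi_{A,A'}$ are therefore both equal to $\partial_0$ followed by $c:Q(W\cap|X|^{i+1})\to Q(A')$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
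Put $y=x_{d-1}$. By deleting maximal points we obtain supports
$$Y=\overline{\{y\}},\qquad Y'=Y\setminus\{y\},\qquad Y''=Y'\setminus P.$$
By lemma \ref{lem}, the boundary $\partial$ of this triple is $\Psi_{\{y\},P}$. So \eqref{symbol} reads
$$\mu_\cG=t\circ\partial\circ h,$$
where $h$ is the composite of the first $d-1$ blocks, and $t:Q(P)=K_{Y'/Y''}\to\Sigma^{n-d}K(B)$ is the composite of the arrows after $\partial$.

\medskip
(1) The map $t$ extends to a map $\tilde t$ on $K_{Y/Y''}$, because its first arrow does:
\begin{itemize}
\item If $d=n$, then $Y''=\emptyset$, and the arrow is $I_{Y'}$. It extends to $I_Y$, since $Y$ is proper.
\item If $d<n$, then $x_{d+1}$ is maximal in $Y''$, since every point strictly between it and $y$ lies in $P$. So $Y'''=Y''\setminus\{x_{d+1}\}$ is a support. By lemma \ref{lem}, the arrow is the boundary of $(Y',Y'',Y''')$. It extends to the boundary of $(Y,Y'',Y''')$.
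\end{itemize}
The inclusion $(Y,Y',Y'')\subset(Y,Y,Y'')$ now gives a commutative diagram
$$\xymatrix{
K_{Y/Y'}\ar[r]^-{\partial}\ar[d] & \Sigma K_{Y'/Y''}\ar[d]\ar[rd]^-{t} & \\
K_{Y/Y}\ar[r] & \Sigma K_{Y/Y''}\ar[r]_-{\tilde t} & \Sigma^{n-d+1}K(B).
}$$
Since $K_{Y/Y}=0$, we get $t\circ\partial=0$, and hence $\mu_\cG=0$.

\medskip
(2) Let $t_p$ be the restriction of $t$ to the summand of $Q(P)$ indexed by $p$, and put
$$g=\Big(\bigvee_{p\in P}t_p\Big)\circ\partial\circ h:\ K(F)\longrightarrow\bigvee_{p\in P}\Sigma^nK(B).$$
By \eqref{symbol}, the $p$-th component of $g$ is $\mu_{\cF_p}$. The composite of $g$ with the fold map is $t\circ\partial\circ h=\mu_\cG$. Thus $g$ is an evidence for the required sum (definition \ref{def:sum}).
\end{proof}

\begin{remark}
When $P\neq\emptyset$, the space $Y\setminus Y''=\{y\}\cup P$ is a curve. For $d<n$ it is the trace of $Y$ on the punctured spectrum of $\cO_{X,x_{d+1}}$, and the boundary at the puncture plays the part of pushforward. This is the familiar analogy between a punctured spectrum and a complete curve, and it explains why properness is not needed for $d<n$.
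\end{remark}

\appendix

\section{Infinite sums}\label{app:sums}

We recall the two notions of sum from \cite[Appendix A]{MY}.

\begin{definition}\label{def:sum}
Let $u$ and $u_p$, for $p\in P$, be maps of spectra $S\to T$.
\begin{enumerate}
\item We write $u=\sum_p u_p$ if, for every map $e:E\to S$ with $E$ compact, only finitely many $u_p\circ e$ are non-zero and they add up to $u\circ e$.
\item An \emph{evidence} for this sum is a map $g:S\to\bigvee_pT$ whose components are the $u_p$ and whose composite with the fold map is $u$.
\end{enumerate}
\end{definition}

An evidence implies the equality in (1). Indeed, $g\circ e$ is the element $(u_p\circ e)_p$ of $\Hom(E,\bigvee_pT)=\bigoplus_p\Hom(E,T)$, and the fold map adds its coordinates.

\section{The two standard facts}\label{app:facts}

Both facts are already needed, for the standard filtration, in order to define the symbols. For that filtration fact \ref{stalks} is \cite[(10.3.6)]{TT}; see also \cite{Ba}. We include the usual arguments for completeness.

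They use three theorems of Thomason and Trobaugh \cite[7.4, 7.1, 7.2]{TT}, which hold for any Noetherian scheme $X$ and closed subset $Z$.
\begin{itemize}
\item Localization: for closed $V\subset Z$, the cofiber of $K(X\on V)\to K(X\on Z)$ is $K(X\setminus V\on Z\setminus V)$.
\item Excision: for open $U\supset Z$, restriction gives $K(X\on Z)\simeq K(U\on Z)$.
\item Continuity: $\colim_{U\ni p}K(U\on Z\cap U)\simeq K(X_p\on Z\cap X_p)$, where $U$ runs over the open neighborhoods of a point $p$.
\end{itemize}

\begin{proof}[Proof of fact \ref{stalks}]
The points of $A$ are maximal in $Z$. So, for a perfect complex $M$ supported in $Z$, the stalks $M_p$ with $p\in A$ are supported at the closed point of $X_p$, and only finitely many are non-zero. The functor $M\mapsto(M_p)_{p\in A}$ kills the complexes supported in $Z'$, and so induces $K_{Z/Z'}\to Q(A)$. Given an inclusion $(Z_1,Z_1')\subset(Z_2,Z_2')$, a point of $A_2\setminus A_1$ lies outside $Z_1$. Hence these functors commute with $c$.

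It remains to see that the map is an equivalence. Write $Z$ as the filtered union of the supports $Z'\cup A_0$, with $A_0\subset A$ finite; this reduces us to finite $A$. Adding the points of $A$ one at a time and using the five lemma, we reduce to $A=\{p\}$. Writing $Z$ as the filtered union of the closed sets $Z_0$ with $p\in Z_0\subset Z$, we may also assume that $Z$ is closed. The closed subsets of $X$ contained in $Z'$ are then exactly the sets $Z\setminus U$, with $U$ an open neighborhood of $p$. Therefore
$$K_{Z/Z'}\simeq\colim_{U\ni p}K_{Z/(Z\setminus U)}\simeq\colim_{U\ni p}K(U\on Z\cap U)\simeq K(X_p\on p).$$
The second equivalence is localization and excision, and the third is continuity.
\end{proof}

\begin{proof}[Proof of fact \ref{push}]
Let $M$ be a perfect complex supported in $Z$. In both cases its support $V$, with the reduced structure, is proper over $B$. The finitely many non-zero cohomology sheaves of $M$ have finite filtrations by coherent $\cO_V$-modules. Proper morphisms of Noetherian schemes preserve bounded complexes with coherent cohomology \cite[3.2.1]{EGA}, so $Rf_*M$ is such a complex.

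If $f$ is flat, the projection formula gives $Rf_*M\otimes^{\mathbf L}N\simeq Rf_*(M\otimes^{\mathbf L}f^*N)$ for every quasi-coherent $\cO_B$-module $N$. The right side is bounded independently of $N$. So $Rf_*M$ has finite Tor-dimension, and is perfect.

The maps $I_Z$ are compatible because they are all induced by the same functor. Finally, a complex supported at a closed point $p$ is the direct image of its restriction to $X_p$, which gives the last assertion.
\end{proof}

\end{document}
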